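\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[includeheadfoot,margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\so}{\mathfrak{s}}
\DeclareMathOperator{\ra}{\mathfrak{r}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\germ}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Steinberg algebras of partial inverse semigroup actions]{Steinberg algebras of partial inverse semigroup actions: a short proof of the crossed product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

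\begin{abstract}
Let an inverse semigroup $S$ act partially on a zero-dimensional, locally compact Hausdorff space $X$, and let $R$ be a commutative unital ring. A theorem of Cordeiro and Beuter identifies the crossed product $A_R(X)\rtimes S$ with the Steinberg algebra of the possibly non-Hausdorff groupoid of germs $S\ltimes X$. We give a short proof of this theorem in its full generality. Its only tool is the splitting of a locally constant function along an open cover of its support.
\end{abstract}

\maketitle

\section{Introduction}

An action of an inverse semigroup on a space gives rise to two algebras: a crossed product, and the convolution algebra of a groupoid of germs. For C*-algebras, the comparison between the two goes back to Paterson \cite{Paterson}, Quigg and Sieben \cite{QuiggSieben} and Exel \cite{Exel}. Over a commutative ring, the convolution algebras in question are the Steinberg algebras of \cite{Steinberg,CFST}. These were described as crossed products for Hausdorff groupoids in \cite{BeuterGoncalves,HazratLi}, and for global actions with clopen domains, over a field, in \cite{Demeneghi}.

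In \cite[Theorem 5.10]{CordeiroBeuter}, Cordeiro and Beuter obtained the isomorphism $A_R(X)\rtimes S\cong A_R(S\ltimes X)$ for all partial actions on zero-dimensional, locally compact Hausdorff spaces. Cordeiro later generalized it in \cite{Cordeiro}, as an application of a theory of semidirect products and quotients of semigroupoid bundles. A version for global actions, with coefficients in a sheaf of rings, is due to Gon\c{c}alves and Steinberg \cite{GoncalvesSteinberg}.

The difficulty in the theorem is the injectivity of the natural map from the crossed product to the Steinberg algebra. In \cite{CordeiroBeuter} an inverse is defined on characteristic functions of bisections, so it has to be checked against every linear relation among them. This is done by passing to a common refinement of the domains, and then by an induction which compares coefficients and refines the domains again at each step. One could appeal instead to a presentation of the Steinberg algebra by generators and relations (see \cite{Li,MRY}), but that moves the analysis of linear relations into the proof of the presentation.

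In this article we construct no inverse and compare no coefficients. All we use about a vanishing sum is that, wherever one summand is nonzero, some other summand is nonzero too. This lets the other summands absorb the first one, so the sum gets shorter. The idea of removing summands one at a time comes from the analytic setting, notably from Buss and Meyer \cite[Appendix B]{BussMeyer}; we explain the relation in Section~\ref{sec:main}. We also label germs by their ranges, which reduces the multiplicativity of the natural map to one line. Nothing is taken from earlier work beyond the construction of the objects in the statement.

\section{Preliminaries}

Throughout, $R$ is a commutative unital ring and $X$ is a locally compact Hausdorff space with a basis of compact-open sets. The \emph{support} $\supp f$ of an $R$-valued function $f$ is the set where it is nonzero, and $1_K$ is the characteristic function of a set $K$.

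\subsection*{Partial actions of inverse semigroups}

Let $S$ be an inverse semigroup. We write $s^*$ for the inverse of $s$, $E(S)$ for the set of idempotents, and $u\leq s$ when $u=su^*u$.

\begin{definition}[{\cite{BussExel,CordeiroBeuter}}]
A \emph{partial action} $\theta$ of $S$ on $X$ consists of open sets $X_s\subseteq X$ and homeomorphisms $\theta_s\colon X_{s^*}\to X_s$, for $s\in S$, such that $X=\bigcup_{e\in E(S)}X_e$ and
\begin{enumerate}[label=(\roman*)]
\item $\theta_{s^*}=\theta_s^{-1}$;
\item\label{item:product} $\theta_{st}$ extends the composite partial map $\theta_s\circ\theta_t$;
\item\label{item:order} $\theta_s$ extends $\theta_u$ whenever $u\leq s$.
\end{enumerate}
\end{definition}

We fix such a partial action from now on.

\subsection*{Crossed products}

Let $A_R(X)$ be the algebra of locally constant functions $X\to R$ with compact support, under pointwise operations. The ideal $D_s=\{f\in A_R(X):\supp f\subseteq X_s\}$ is spanned by the functions $1_K$ with $K\subseteq X_s$ compact-open. The \emph{dual partial action} consists of the maps $\alpha_s\colon D_{s^*}\to D_s$, where $\alpha_s(f)$ is $f\circ\theta_{s^*}$ on $X_s$ and zero elsewhere.

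The $R$-module $\mathscr{L}=\bigoplus_{s\in S}D_s\delta_s$ carries the bilinear product $(f\delta_s)(g\delta_t)=\alpha_s(\alpha_{s^*}(f)g)\delta_{st}$. Explicitly,
\begin{equation}\label{eq:crossed}
(f\delta_s)(g\delta_t)=h\delta_{st},\qquad
h(x)=\begin{cases}f(x)\,g(\theta_{s^*}(x))&\text{if }x\in\theta_s(X_{s^*}\cap X_t),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The \emph{crossed product} is $A_R(X)\rtimes S=\mathscr{L}/\mathscr{N}$, where the ideal $\mathscr{N}$ is the additive span of the elements
\[f\delta_u-f\delta_s\qquad(u\leq s,\ f\in D_u).\]

\subsection*{Steinberg algebras}

Let $\cG$ be an \'etale groupoid, not necessarily Hausdorff, with unit space $X$ and with source and range maps $\so$ and $\ra$. A \emph{bisection} is a subset of $\cG$ on which both maps are injective. The \emph{Steinberg algebra} $A_R(\cG)$ is the $R$-linear span of the functions $1_B$, for $B$ a compact-open bisection, with the convolution product
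\[(F\ast H)(c)=\sum_{ab=c}F(a)H(b).\]
This formula makes sense for any functions $\cG\to R$ whose supports meet each fibre of $\ra$ in a finite set. We write such a function $F$ as a formal, possibly infinite, sum $\sum_a F(a)\,a$. Convolution is then termwise multiplication, with non-composable pairs contributing zero.

\section{Groupoids of germs}

The groupoid of germs was defined for global actions in \cite{Paterson,Exel}, and for partial actions in \cite[Section 3]{CordeiroBeuter}. We recall the definition and then rewrite it in terms of ranges, since the coefficient of $\delta_s$ in $\mathscr{L}$ lives on the range of $\theta_s$.

The arrows of the \'etale groupoid $S\ltimes X$ are the \emph{germs} $[s,y]$, with $s\in S$ and $y\in X_{s^*}$, where $[s,y]=[t,z]$ if and only if $y=z$ and $y\in X_{u^*}$ for some $u\leq s,t$. The units are the germs $[e,y]$ with $e\in E(S)$, and $[e,y]$ is identified with $y\in X$. The operations are
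\[\so[s,y]=y,\qquad\ra[s,y]=\theta_s(y),\qquad[s,\theta_t(z)]\,[t,z]=[st,z].\]
The bisections $[s,U]=\{[s,y]:y\in U\}$, with $U\subseteq X_{s^*}$ open, form a basis of the topology. The range map is open and continuous, since $\ra[s,U]=\theta_s(U)$ and $\ra^{-1}(V)=\bigcup_s[s,\theta_{s^*}(V\cap X_s)]$. Hence it maps the open set $\Theta_s=[s,X_{s^*}]$ of all germs of $s$ homeomorphically onto $X_s$.

\begin{definition}
For $x\in X_s$, let $\germ{x}{s}=[s,\theta_{s^*}(x)]$ be the unique germ of $s$ with range $x$.
\end{definition}

If $u\leq s$ and $x\in X_s$, then condition \ref{item:order} shows that $x\in X_u$ if and only if $\theta_{s^*}(x)\in X_{u^*}$, in which case $\theta_{s^*}(x)=\theta_{u^*}(x)$. So for $x\in X_s\cap X_t$ the definition of germs reads
\begin{equation}\label{eq:equal}
\germ{x}{s}=\germ{x}{t}\iff x\in X_u\text{ for some }u\leq s,t.
\end{equation}
The source of $\germ{x}{s}$ is $\theta_{s^*}(x)$, and its product with a germ of $t$, when defined, is a germ of $st$ with range $x$, by condition \ref{item:product}. Thus
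\begin{equation}\label{eq:product}
\germ{x}{s}\germ{y}{t}=\germ{x}{st}\text{ if }y=\theta_{s^*}(x),\text{ and the product is undefined otherwise.}
\end{equation}

\section{Steinberg algebras as crossed products}\label{sec:main}

The closest antecedent of the argument below is \cite[Appendix B]{BussMeyer}. There Buss and Meyer determine the relations among continuous sections of a Banach bundle over an open cover of a non-Hausdorff space, by removing summands successively with partitions of unity. Partitions of unity serve a similar purpose in \cite{QuiggSieben}, and the general principle is the Mayer--Vietoris property of compactly supported sections (see \cite{CrainicMoerdijk}). The argument of Buss and Meyer needs an approximation, and it describes the relations only up to closure. For locally constant coefficients the removal is exact, and it can be carried out on $X$ with the defining relations of the crossed product. We need only the following standard fact.

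\begin{lemma}\label{lem:split}
Let $f\in A_R(X)$, and let $(O_i)_{i\in I}$ be open subsets of $X$ which cover $\supp f$. Then $f=\sum_i f_i$ for functions $f_i\in A_R(X)$, all but finitely many zero, with $\supp f_i\subseteq O_i$.
\end{lemma}

\begin{proof}
Cover the compact set $\supp f$ by compact-open sets $V_1,\dots,V_n$ with $V_k\subseteq O_{i(k)}$. The sets $W_k=V_k\setminus\bigcup_{j<k}V_j$ are compact-open, are pairwise disjoint and cover $\supp f$. Take $f_i=\sum_{k:\,i(k)=i}f1_{W_k}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{CordeiroBeuter}}]\label{thm:main}
For every commutative unital ring $R$ and every partial action of an inverse semigroup $S$ on a zero-dimensional, locally compact Hausdorff space $X$, the $R$-linear map
\[\phi\colon\mathscr{L}\to R^{S\ltimes X},\qquad\phi(f\delta_s)=\sum_{x\in X_s}f(x)\germ{x}{s},\]
induces an isomorphism of $R$-algebras $A_R(X)\rtimes S\cong A_R(S\ltimes X)$.
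\end{theorem}

\begin{proof}
\textbf{Step 1}: \emph{$\phi$ is multiplicative.} By \eqref{eq:product} and \eqref{eq:crossed},
\[\phi(f\delta_s)\ast\phi(g\delta_t)=\sum_{x\in\theta_s(X_{s^*}\cap X_t)}f(x)\,g(\theta_{s^*}(x))\germ{x}{st}=\phi\big((f\delta_s)(g\delta_t)\big).\]

\textbf{Step 2}: \emph{The image of $\phi$ is $A_R(S\ltimes X)$.} If $K\subseteq X_s$ is compact-open, then $\phi(1_K\delta_s)$ is the characteristic function of the compact-open bisection $\Theta_s\cap\ra^{-1}(K)$. So the image lies in $A_R(S\ltimes X)$.

Conversely, let $B$ be a compact-open bisection, and for $x\in\ra(B)$ let $b_x$ be the arrow of $B$ with range $x$. The open sets $\ra(B\cap\Theta_s)\subseteq X_s$ cover the compact-open set $\ra(B)$, so Lemma~\ref{lem:split} gives $1_{\ra(B)}=\sum_s f_s$ with $\supp f_s\subseteq\ra(B\cap\Theta_s)$. Then $\germ{x}{s}=b_x$ whenever $f_s(x)\neq0$, and therefore
\[\phi\Big(\sum_s f_s\delta_s\Big)=\sum_{x\in\ra(B)}\sum_s f_s(x)\,b_x=1_B.\]

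\textbf{Step 3}: \emph{The kernel of $\phi$ is $\mathscr{N}$.} If $u\leq s$ and $x\in X_u$, then $\germ{x}{u}=\germ{x}{s}$ by \eqref{eq:equal}. Hence $\mathscr{N}\subseteq\ker\phi$.

For the converse we use induction on the number of summands of $\xi\in\ker\phi$, starting from the empty sum. Write $\xi=f\delta_s+\sum_{t\in T}f_t\delta_t$, where $T$ is finite and $s\notin T$. Let $x\in\supp f$. At the arrow $\germ{x}{s}$ the function $\phi(f\delta_s)$ is nonzero and $\phi(\xi)$ is zero, so $\phi(f_t\delta_t)$ is nonzero there for some $t\in T$. Thus
\begin{equation}\label{eq:covered}
\text{for each }x\in\supp f\text{ there is }t\in T\text{ with }x\in X_t\text{ and }\germ{x}{s}=\germ{x}{t}.
\end{equation}
By \eqref{eq:equal}, $\supp f$ is covered by the sets $X_u$, where $u$ runs over the elements lying below both $s$ and some $t(u)\in T$. Lemma~\ref{lem:split} gives $f=\sum_u g_u$ with $g_u\in D_u$, and so
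\begin{equation}\label{eq:absorb}
f\delta_s=\sum_u g_u\delta_s\equiv\sum_u g_u\delta_u\equiv\sum_u g_u\delta_{t(u)}\pmod{\mathscr{N}}.
\end{equation}
Hence $\xi$ is congruent modulo $\mathscr{N}$ to an element of $\bigoplus_{t\in T}D_t\delta_t$. That element is again in $\ker\phi$ and has fewer summands, so it belongs to $\mathscr{N}$. Therefore $\xi\in\mathscr{N}$.
\end{proof}

The applications to orbit equivalence in \cite{CordeiroBeuter} also require the isomorphism to preserve diagonals. This follows from the same argument.

\begin{remark}
The map $\phi$ sends $\bigoplus_{e\in E(S)}D_e\delta_e$ onto the set of those $F\in A_R(S\ltimes X)$ which vanish outside the unit space $\bigcup_{e\in E(S)}\Theta_e$. One inclusion is clear. For the other, write such an $F$ as $\phi(\sum_t f_t\delta_t)$, and suppose that $f=f_s\neq0$ for some $s\notin E(S)$. Let $T=E(S)\cup\{t\neq s:f_t\neq0\}$. Then \eqref{eq:covered} holds, since otherwise some $\germ{x}{s}$ would be a non-unit at which $F$ takes the value $f(x)\neq0$. The congruence \eqref{eq:absorb} was derived from \eqref{eq:covered} alone, and it removes the index $s$ without creating a new non-idempotent one. After finitely many such steps only idempotent indices remain.
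\end{remark}

We finish with a standard non-Hausdorff example, which shows where Step 3 depends on the coefficients being locally constant.

\begin{example}[{cf.\ \cite{Steinberg} and \cite[Appendix B]{BussMeyer}}]
Let $S=\mathbb{N}\cup\{e,z\}$, where $\{e,z\}$ is a group with identity $e$, the product on $\mathbb{N}$ is the minimum, and $en=ne=zn=nz=n$ for $n\in\mathbb{N}$. Let $S$ act by identity maps on the one-point compactification $X=\mathbb{N}\cup\{\infty\}$, with $X_n=\{0,\dots,n\}$ and $X_e=X_z=X$. The germs of $e$ and $z$ agree exactly over $\mathbb{N}$, so $f\delta_z-f\delta_e\in\ker\phi$ if and only if $f(\infty)=0$. In that case the compact set $\supp f$ lies in some $X_n$, and \eqref{eq:absorb} becomes $f\delta_z\equiv f\delta_n\equiv f\delta_e$.

If continuous complex coefficients were allowed, we could take $f(n)=2^{-n}$ and $f(\infty)=0$. Then $f\delta_z-f\delta_e$ would lie in the kernel but not in the span of the defining relations, because all elements of that span have finitely supported coefficients. What fails is the compactness of $\{x:f(x)\neq0\}$.
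\end{example}

\end{document}
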